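\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Low}{\mathrm L}
\newcommand{\Upp}{\mathrm U}
\newcommand{\Sel}{\mathrm S}

\title[Vector-valued Riesz estimates on the hypercube]{Vector-Valued Riesz Estimates on the Hypercube:\\ Failure in UMD Spaces and Sharp Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Delta$ be the Walsh Laplacian on $\{-1,1\}^n$ and let $\nabla$ be the Rademacher gradient of a Banach space-valued function. We prove that Lust-Piquard's inequality $\|\Delta^{1/2}f\|_p\lesssim\|\nabla f\|_p$, unlike its Gaussian model, fails in UMD spaces. For every $2<q<\infty$ there is a quotient of $\ell_q$ in which, for all $1<p<\infty$, the estimate
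\[
\|\Delta^{\beta}f\|_p\lesssim\|\nabla f\|_p
\]
holds exactly when $\beta\le 1/q$. This disproves a conjecture of Ivanisvili and Volberg, even for UMD targets. In contrast, a Banach lattice satisfies Lust-Piquard's inequality if and only if it is UMD. For spaces with Pisier's property $(\alpha)$, we show that the Riesz transform $\nabla\Delta^{-1/2}$ has a dimension-free bound on $L_p(X)$ if and only if $p\ge2$ and $X$ is a UMD space of type $2$. We also determine which UMD spaces with property $(\alpha)$ satisfy the sharp fractional Riesz estimate.
\end{abstract}

\maketitle

\section{Introduction}

Equip $\Omega_n=\{-1,1\}^n$ with the uniform probability measure. Let $D_1,\dots,D_n$ be the Walsh derivatives and let $\Delta=\sum_jD_j$. For a Banach space $X$ and $f:\Omega_n\to X$, put
\[
\|\nabla f\|_p=\Big(\E_x\E_\delta\Big\|\sum_{j=1}^n\delta_jD_jf(x)\Big\|_X^p\Big)^{1/p},
\]
where the $\delta_j$ are independent random signs. Given $1<p<\infty$ and $0<\beta<1$, we say that $X$ satisfies the \emph{lower}, respectively the \emph{upper}, Riesz estimate if
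\begin{align*}
\Low(p,\beta):&\qquad\|\Delta^\beta f\|_p\le C\|\nabla f\|_p,\\
\Upp(p,\beta):&\qquad\|\nabla f\|_p\le C\|\Delta^\beta f\|_p,
\end{align*}
for all $n$ and all $f:\Omega_n\to X$, with $C$ independent of $n$ and $f$.

In the scalar case the admissible exponents are now known. Lust-Piquard \cite{LP} proved $\Low(p,\frac12)$ for $1<p<\infty$ and $\Upp(p,\frac12)$ for $p\ge2$; see \cite{DIPV,DE} for recent commutative approaches. When $p<2$, examples of Lamberton and of Naor and Schechtman show that $\Upp(p,\beta)$ forces $\beta\ge1/p$, see \cite{LP,BL}. The endpoint $\Upp(p,\frac1p)$ was obtained recently by Jiao, Luo, Zanin and Zhou \cite{JLZZ} and, independently, by Xu and Zhang \cite{XZ}.

This endpoint problem is the scalar case of a question studied by Ivanisvili and Volberg \cite[Section 3]{IV}: for which $p$, $\beta$ and $X$ do the two estimates hold? In Gauss space, Pisier \cite{Pi} proved both of them, with $\beta=\frac12$, for every UMD space. On the hypercube, Ivanisvili, van Handel and Volberg \cite{IVV} settled the limiting case $\beta=0$ of the lower estimate. This is Pisier's inequality, and it holds exactly in spaces of finite cotype. For $\beta>0$ the following was known.

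\begin{prop}[{\cite[Theorems 4.1 and 6.1]{IV}}]\label{prop:known}
A Banach space of cotype $q<\infty$ satisfies $\Low(p,\beta)$ whenever $\beta<1/\max\{p,q\}$. The space $L_q$ satisfies $\Low(p,\frac12)$ whenever $2\le q\le p<\infty$.
\end{prop}

Ivanisvili and Volberg conjectured that the exponent $\frac12$ is valid in every space of finite cotype \cite[Remark 6.2]{IV}; see also \cite{CD}. A simple limiting argument shows that the UMD property is necessary (Proposition \ref{prop:umd}). The substance of the problem is therefore whether Pisier's Gaussian theorem has a discrete counterpart, that is, whether every UMD space satisfies $\Low(p,\frac12)$. To our recollection, this form of the question was also raised by Eskenazis and Naor in connection with their unpublished work \cite{EN}.

Our first theorem shows that the answer is negative, and that no positive exponent works for all UMD spaces.

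\begin{thm}\label{thm:main}
Let $2<q<\infty$. There is a quotient $Z_q$ of $\ell_q$ such that, for all $1<p<\infty$ and $0<\beta<1$,
\[
Z_q\text{ satisfies }\Low(p,\beta)\quad\Longleftrightarrow\quad\beta\le\frac1q .
\]
In particular, $Z_q$ is a UMD space which fails $\Low(p,\frac12)$ for every $p$.
\end{thm}

The second theorem describes the limits of this phenomenon.

\begin{thm}\label{thm:lower}
Let $1<p<\infty$.
\begin{enumerate}[\rm(i)]
\item A Banach lattice satisfies $\Low(p,\frac12)$ if and only if it is UMD.
\item Let $X$ have property $(\alpha)$. All quotients of $\ell_2(X)$ satisfy $\Low(p,\frac12)$ if and only if $X$ is a UMD space of cotype $2$.
\item Every Banach space of cotype $q<\infty$ satisfies $\Low(p,\beta)$ for $0<\beta<1/q$.
\end{enumerate}
\end{thm}

The space $Z_q$ has cotype $q$. Hence $1/q$ is the critical exponent for the class of spaces of cotype $q$, whatever the value of $p$, and assuming UMD does not improve it.

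We turn to the upper estimate. It is governed by a linear inequality, which we call the \emph{selector inequality}:
\[
\Sel(p,\beta):\qquad\Big\|\sum_i\eps_it_i^\beta v_i\Big\|_p\le C\Big\|\sum_i\eps_i\xi_iv_i\Big\|_p .
\]
Here $(v_i)$ is any finite sequence in $X$, the numbers $t_i\in(0,1]$ are arbitrary, the $\eps_i$ are random signs, the $\xi_i$ are $\{0,1\}$-valued with $\E\xi_i=t_i$, and all these variables are independent.

\begin{thm}\label{thm:upper}
Let $X\ne\{0\}$ be a Banach space, $1<p<\infty$ and $0<\beta<1$.
\begin{enumerate}[\rm(i)]
\item If $X$ satisfies $\Upp(p,\frac12)$, then $p\ge2$ and $X$ is a UMD space of type $2$. The converse holds if $X$ has property $(\alpha)$.
\item $\Upp(p,\beta)$ implies $\Sel(p,\beta)$. The converse holds if $X$ is a UMD space with property $(\alpha)$.
\item If $1<r\le2$ and $p\ge r$, then every $r$-convex UMD lattice satisfies $\Upp(p,\frac1r)$.
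\end{enumerate}
\end{thm}

UMD lattices have property $(\alpha)$. Thus a nonzero Banach lattice satisfies $\|\nabla f\|_p\asymp\|\Delta^{1/2}f\|_p$ if and only if $p\ge2$ and it is UMD of type $2$. Part (iii) with $X=\mathbb R$ and $r=p$ is the endpoint estimate of \cite{JLZZ,XZ}, without their tracking of constants.

Let us describe the proofs. A bounded operator on scalar $L_q$ extends to functions with values in any quotient of $\ell_q$. The lower estimate, however, bounds the operator $h\mapsto\Delta^{-1/2}\sum_jD_jh_j$ only on gradient fields. On general vector fields this operator has no dimension-free bound when $q>2$, by Lamberton's example. The observation behind Theorem \ref{thm:main} is that \emph{every vector field can be turned into a gradient by passing to a quotient}. We add dummy variables, symmetrize over permutations, and divide by an invariant subspace.

For the positive results we use the projections defined by exponential clocks in \cite{JLZZ}; averaging martingale transforms over the orderings of the coordinates goes back to Hyt\"onen and Naor \cite{HN}. It is noted in \cite{JLZZ} that a single clock system produces a logarithmic divergence, and this leads there to a second system and to product BMO. We keep one system and record whether each clock rings in each dyadic time interval. These events are independent, and conditioning on them produces the right-hand side of $\Sel(p,\beta)$ at all scales simultaneously.

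\begin{rem}
We do not know whether property $(\alpha)$ can be omitted from Theorems \ref{thm:lower}(ii) and \ref{thm:upper}. Nor do we have an intrinsic description of all Banach spaces satisfying $\Low(p,\frac12)$.
\end{rem}

Section \ref{sec:prelim} lists the standard facts that we use. The quotient construction is in Section \ref{sec:quotient}, and the clock estimates are in Section \ref{sec:clock}. Section \ref{sec:nec} establishes the necessary conditions. The three theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:app} gives an application to the heat semigroup.

\section{Preliminaries}\label{sec:prelim}

All Banach spaces are real. We write $[n]=\{1,\dots,n\}$ and $p'=p/(p-1)$, and $\mathfrak S_n$ is the symmetric group with its uniform probability measure. The symbols $\delta_j,\eps_k,\eps_{jk}$ denote independent random signs, independent of everything else. The norm $\|\cdot\|_p$ is taken in all variables present, while $\|\cdot\|_{L_p(\PP)}$ indicates that the point $x\in\Omega_n$ is fixed. Implicit constants may depend on the space and on the exponents, but not on $n$.

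\subsection{Analysis on the hypercube}
Let $x^{(j)}$ be the point $x$ with its $j$-th sign changed, so that $D_jf(x)=\frac12(f(x)-f(x^{(j)}))$. The operator $1-D_j$ averages over $x_j$. The Walsh functions $w_A=\prod_{j\in A}x_j$ satisfy $D_jw_A=\1_A(j)w_A$ and $\Delta w_A=|A|w_A$, and we write $f=\sum_A\widehat f(A)w_A$. All powers of $\Delta$ vanish on constants. For functions with values in $X$ and $X^*$, the bracket $\langle g,h\rangle$ includes integration over $\Omega_n$.

\subsection{Geometry of Banach spaces}
The facts in this subsection can be found in \cite{HNVW1,HNVW2}. We use the contraction principle and the Kahane--Khintchine inequality freely.

If $X$ is UMD and $1<p<\infty$, then martingale transforms with coefficients in $[-1,1]$ are uniformly bounded on $L_p(X)$. Moreover, Bourgain's version of Stein's inequality holds: for every finite monotone sequence of $\sigma$-algebras,
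\begin{equation}\label{eq:stein}
\Big\|\sum_i\eps_i\E(F_i\mid\mathcal F_i)\Big\|_p\lesssim\Big\|\sum_i\eps_iF_i\Big\|_p .
\end{equation}
The UMD property passes to subspaces, quotients, duals and to $\ell_q(X)$, $1<q<\infty$. A UMD space is reflexive, has finite cotype and is $K$-convex. Consequently, it has cotype $2$ if and only if its dual has type $2$, and for $g_j:\Omega_n\to X$,
\begin{equation}\label{eq:Kconvex}
\Big\|\sum_j\delta_jg_j\Big\|_p\asymp\sup\Big\{\sum_j\langle g_j,h_j\rangle:\ h_j:\Omega_n\to X^*,\ \Big\|\sum_j\delta_jh_j\Big\|_{p'}\le1\Big\}.
\end{equation}

A space $X$ has \emph{property $(\alpha)$} if, for all finite arrays in $X$,
\begin{equation}\label{eq:alpha}
\Big\|\sum_{j,k}\delta_j\eps_kv_{jk}\Big\|_p\asymp\Big\|\sum_{j,k}\eps_{jk}v_{jk}\Big\|_p .
\end{equation}
This does not depend on $p\in[1,\infty)$. It passes to subspaces, to $\ell_2(X)$ and, when $X$ is $K$-convex, to $X^*$.

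We also need Hoffmann-J\o rgensen's inequality \cite[Chapter 6]{LeT}. If $Y_i$ are independent symmetric random vectors in any Banach space and $1\le s<\infty$, then
\begin{equation}\label{eq:HJ}
\Big\|\sum_iY_i\Big\|_s\le C_s\Big(\Big\|\sum_iY_i\Big\|_1+\big\|\max_i\|Y_i\|\big\|_s\Big).
\end{equation}

\subsection{Banach lattices}
A Banach lattice is \emph{$r$-convex} if $\|(\sum|v_i|^r)^{1/r}\|\lesssim(\sum\|v_i\|^r)^{1/r}$. Let $X$ be a UMD lattice. Its separable closed sublattices are function spaces \cite[Theorem 1.b.14]{LiT}, so that we may argue pointwise. The space $X$ has property $(\alpha)$, and it satisfies the Khintchine--Maurey inequality \cite[Theorem 1.d.6]{LiT}
\begin{equation}\label{eq:KM}
\Big\|\sum_i\eps_iv_i\Big\|_p\asymp\Big\|\Big(\sum_i|v_i|^2\Big)^{1/2}\Big\|_X .
\end{equation}
By a theorem of Bourgain \cite{B84} and Rubio de Francia \cite{RdF}, for every dyadic filtration $(\mathcal F_m)$ and $1<p<\infty$,
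\begin{equation}\label{eq:doob}
\big\|\sup_m|\E(g\mid\mathcal F_m)|\big\|_p\lesssim\|g\|_p ,
\end{equation}
where the supremum is taken in the lattice.

\section{Vector fields as gradients in a quotient space}\label{sec:quotient}

\subsection{The construction}

\begin{prop}\label{prop:quotient}
Let $X$ be a Banach space, $1<q<\infty$, $h_1,\dots,h_d:\Omega_d\to X$ and $n>d$. Put $u=\sum_{i=1}^d(1-D_i)h_i$. There are a quotient $Z$ of $L_q(\mathfrak S_n\times\Omega_n;X)$ and a function $f:\Omega_n\to Z$ such that, for every $x\in\Omega_n$ and $0<\beta<1$,
\begin{align}
\Big(\E_\delta\Big\|\sum_{j=1}^n\delta_jD_jf(x)\Big\|_Z^q\Big)^{1/q}&\le\Big\|\sum_{i=1}^d\delta_ih_i\Big\|_q+\sqrt{\frac q{n-d}}\,\|u\|_q,\label{eq:q1}\\
\|\Delta^\beta f(x)\|_Z&\ge\Big\|\Delta^{\beta-1}\sum_{i=1}^dD_ih_i\Big\|_q .\label{eq:q2}
\end{align}
\end{prop}

\begin{proof}
Regard $h_1,\dots,h_d$ and $u$ as functions on $\Omega_n$, and set $h_i=-u/(n-d)$ for $d<i\le n$. Let $g=\Delta^{-1}\sum_{i\le d}D_ih_i$. Since $D_ih_i=0$ for $i>d$, we have
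\[
\sum_{i=1}^nh_i=\sum_{i=1}^nD_ih_i=\Delta g .
\]
Hence the functions $r_i=h_i-D_ig$ satisfy $\sum_ir_i=\sum_iD_ir_i=0$. In terms of Walsh coefficients,
\begin{equation}\label{eq:cancel}
\sum_{i\in A}\widehat{r_i}(A)=\sum_{i\notin A}\widehat{r_i}(A)=0,\qquad A\subset[n].
\end{equation}

Let $Y=L_q(\mathfrak S_n\times\Omega_n;X)$. We identify $L_q(\Omega_n;X)$ with the functions in $Y$ which do not depend on $\sigma\in\mathfrak S_n$. The average $\E_\sigma$ is a contractive projection onto this subspace. For $x\in\Omega_n$ define
\[
(T_xF)(\sigma,y)=F\big(\sigma,(x_{\sigma(1)}y_1,\dots,x_{\sigma(n)}y_n)\big),\qquad F\in Y.
\]
These are isometries of $Y$ with $T_xT_{x'}=T_{xx'}$; in particular, $T_x^2$ is the identity. The closed subspace
\[
N=\{F\in Y:\ \E_\sigma T_xF=0\ \text{ for all }x\in\Omega_n\}
\]
is invariant under every $T_x$. Put
\[
Z=Y/N,\qquad f(x)=T_xg+N .
\]
We have
\[
(T_xg)(\sigma,y)=\sum_{A\subset[n]}w_{\sigma(A)}(x)\,\widehat g(A)\,w_A(y).
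\]
Applying $\Delta^\beta$ and $D_j$ in the variable $x$, we obtain
\begin{equation}\label{eq:Df}
\Delta^\beta f(x)=T_x\Delta^\beta g+N,\qquad D_jf(x)=T_xG_j+N,
\end{equation}
where $G_j(\sigma,\cdot)=D_{\sigma^{-1}(j)}g$. The contraction $\E_\sigma T_x$ vanishes on $N$ and maps $T_x\Delta^\beta g$ to $\Delta^\beta g$. Therefore $\|\Delta^\beta f(x)\|_Z\ge\|\Delta^\beta g\|_q$, which is \eqref{eq:q2}.

Now let $H_j(\sigma,\cdot)=h_{\sigma^{-1}(j)}$. We claim that $H_j-G_j\in N$. Indeed, the coefficient of $w_A$ in $\E_\sigma T_x(H_j-G_j)$ is
\[
\E_\sigma\big[w_{\sigma(A)}(x)\,\widehat{r_{\sigma^{-1}(j)}}(A)\big].
\]
Condition on the set $B=\sigma(A)$. The index $\sigma^{-1}(j)$ is then uniformly distributed on $A$ if $j\in B$, and on $[n]\setminus A$ if $j\notin B$. In both cases the conditional expectation vanishes by \eqref{eq:cancel}. This proves the claim.

By the claim and \eqref{eq:Df}, $D_jf(x)=T_xH_j+N$. So the left-hand side of \eqref{eq:q1} is at most
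\[
\Big(\E_\delta\Big\|\sum_{j=1}^n\delta_jH_j\Big\|_Y^q\Big)^{1/q}=\Big\|\sum_{i=1}^n\delta_ih_i\Big\|_q\le\Big\|\sum_{i=1}^d\delta_ih_i\Big\|_q+\frac{\|u\|_q}{n-d}\Big\|\sum_{i=d+1}^n\delta_i\Big\|_q .
\]
Khintchine's inequality bounds the last norm by $\sqrt{q(n-d)}$.
\end{proof}

\subsection{The space $Z_q$}
We apply the construction to a vector field dual to the scalar example of \cite{LP,BL}.

\begin{prop}\label{prop:counter}
Let $2<q<\infty$. There is a quotient $Z_q$ of $\ell_q$ which fails $\Low(p,\beta)$ for all $1<p<\infty$ and $1/q<\beta<1$.
\end{prop}

\begin{proof}
Let $e=(1,\dots,1)\in\Omega_d$, and consider the scalar functions
\[
F=2^{d/q}\1_{\{e\}},\qquad h_i=-2^{d/q}\1_{\{e^{(i)}\}},\quad i\in[d].
\]
The $h_i$ have norm one in $L_q$ and disjoint supports. Thus $\|\sum_i\delta_ih_i\|_q=d^{1/q}$ and $\|u\|_q\le d$. Also $D_ih_i=D_iF$, whence $\Delta^{\beta-1}\sum_iD_ih_i=\Delta^\beta F$, and
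\[
\|\Delta^\beta F\|_q\ge2^{-d/q}\Delta^\beta F(e)=2^{-d}\sum_{A\subset[d]}|A|^\beta\ge\frac12\Big(\frac d2\Big)^\beta .
\]
Apply Proposition \ref{prop:quotient} with $n=d+d^2$, and use the Kahane--Khintchine inequality at each point $x$. We obtain a quotient $Z^{(d)}$ of a finite-dimensional $\ell_q$-space and $f_d:\Omega_n\to Z^{(d)}$ such that
\[
\|\nabla f_d\|_p\le C_{p,q}\,d^{1/q},\qquad\|\Delta^\beta f_d\|_p\ge d^\beta/4 .
\]
The space $Z_q=(\bigoplus_{d\ge1}Z^{(d)})_{\ell_q}$ is a quotient of $\ell_q$ and contains each $Z^{(d)}$ isometrically. Let $d\to\infty$.
\end{proof}

\section{Reduction of the Riesz estimates via Poisson clocks}\label{sec:clock}

Throughout this section $X$ is a UMD space, $1<p<\infty$ and $0<\beta<1$.

\subsection{The clocks}
Attach to the coordinates $j\in[n]$ independent Poisson processes of rate one on $(0,\infty)$. Let $\tau_j$ be the first point of the $j$-th process. Set
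\[
E_t^\tau=\prod_{i:\,\tau_i\le t}(1-D_i),\qquad P_j^\tau=D_j\prod_{i:\,\tau_i<\tau_j}(1-D_i).
\]
The $P_j^\tau$ are the projections of \cite{JLZZ}. For fixed $\tau$, reveal the coordinates in the order of decreasing $\tau_j$. The $E_t^\tau$ are the conditional expectations of this dyadic filtration, and the $P_j^\tau$ are its martingale difference projections. For a bounded Borel function $a$, evaluation on $w_A$ gives
\begin{equation}\label{eq:average}
\E_\tau E_t^\tau=e^{-t\Delta},\qquad\E_\tau\big[a(\tau_j)P_j^\tau\big]=\int_0^\infty a(t)D_je^{-t\Delta}\,dt .
\end{equation}

For $k\in\mathbb Z$ put
\[
I_k=[2^k,2^{k+1}),\qquad Q_k=2^{-k}\int_{I_k}e^{-t\Delta}\,dt .
\]
Let $\xi_{jk}$ be the indicator of the event that the $j$-th process has a point in $I_k$. The variables $\xi_{jk}$ are independent, with mean $\pi_k=1-e^{-2^k}$. Note that $2^{k-1}\le\pi_k\le2^k$ for $k<0$.

\begin{prop}\label{prop:clock}
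For every $g:\Omega_n\to X$ and every finite $K\subset\mathbb Z$,
\begin{equation}\label{eq:clock}
\Big\|\sum_{j=1}^n\sum_{k\in K}\eps_{jk}\xi_{jk}D_jQ_kg\Big\|_p\lesssim\|g\|_p ,
\end{equation}
uniformly in $K$. Moreover, $\|\nabla Q_kg\|_p\lesssim2^{-k}\|g\|_p$ for every $k\in\mathbb Z$.
\end{prop}

\begin{proof}
Put $G_{jk}=\1_{I_k}(\tau_j)P_j^\tau g$. For fixed clocks and signs, $\sum_{j,k}\eps_{jk}G_{jk}$ is a martingale transform of $g$ with coefficients in $\{0,\pm1\}$. Hence $\|\sum_{j,k}\eps_{jk}G_{jk}\|_p\lesssim\|g\|_p$. Since $G_{jk}$ vanishes on $\{\xi_{jk}=0\}$, formula \eqref{eq:average} yields
\[
\E(G_{jk}\mid x,\xi_{jk})=\xi_{jk}\,\pi_k^{-1}2^kD_jQ_kg .
\]
Enumerate the pairs $(j,k)\in[n]\times K$ as $i=1,\dots,M$. By independence,
\[
\E(\,\cdot\mid x,\xi_i)=\E(\,\cdot\mid x,\xi_1,\dots,\xi_i)\circ\E(\,\cdot\mid x,\xi_i,\dots,\xi_M).
\]
We apply \eqref{eq:stein} twice (compare \cite{B80} for the scalar case) and obtain
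\[
\Big\|\sum_{j=1}^n\sum_{k\in K}\eps_{jk}\xi_{jk}\,\pi_k^{-1}2^kD_jQ_kg\Big\|_p\lesssim\|g\|_p .
\]
As $\pi_k\le2^k$, the contraction principle gives \eqref{eq:clock}. For the second assertion take $K=\{k\}$ and average over the $\xi_{jk}$ inside the norm.
\end{proof}

\subsection{A reproducing formula}
Define
\[
\psi(z)=z^{-\beta}\Big(1-\frac{e^{-z}+e^{-2z}}2\Big),\quad z>0,\qquad\psi(0)=0,\qquad\Psi_k=\psi(2^k\Delta).
\]
The second half of the next lemma is Stein's argument for multipliers of Laplace transform type \cite{St}.

\begin{lem}\label{lem:reproduce}
We have $\Delta^{-\beta}=\sum_{k\in\mathbb Z}2^{k\beta}\Psi_kQ_k$. For every finitely supported real sequence $(c_k)$,
\[
\Big\|\sum_kc_k\Psi_kg\Big\|_p\lesssim\max_k|c_k|\cdot\|g\|_p,\qquad g:\Omega_n\to X.
\]
\end{lem}

\begin{proof}
We have $Q_k=\theta(2^k\Delta)$, where $\theta(z)=(e^{-z}-e^{-2z})/z$ and $\theta(0)=1$. Since $\theta(2z)=\theta(z)(e^{-z}+e^{-2z})/2$, it follows that $z^\beta\psi(z)\theta(z)=\theta(z)-\theta(2z)$. For $\lambda>0$, the sum of this expression over $z=2^k\lambda$ telescopes to $1$. This is the first assertion.

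Next, $\psi(z)=z\int_0^\infty a(t)e^{-tz}\,dt$, where
\[
a(t)=\frac1{\Gamma(1+\beta)}\Big(t^\beta-\frac{(t-1)_+^\beta+(t-2)_+^\beta}2\Big),\qquad|a(t)|\lesssim\min\{t^\beta,t^{\beta-1}\}.
\]
Thus $m(t)=\sum_kc_ka(2^{-k}t)$ satisfies $\|m\|_\infty\lesssim\max_k|c_k|$. By \eqref{eq:average},
\[
\sum_kc_k\Psi_k=\int_0^\infty m(t)\Delta e^{-t\Delta}\,dt=\E_\tau\sum_{j=1}^nm(\tau_j)P_j^\tau ,
\]
and the right-hand side is an average of martingale transforms.
\end{proof}

\subsection{The reduction}
For an array $b=(b_{jk})_{j\in[n],\,k<0}$ of functions $\Omega_n\to X$, write
\[
\mathcal N(b)=\sup_K\Big\|\sum_{j=1}^n\sum_{k\in K}\eps_{jk}2^{k\beta}b_{jk}\Big\|_p ,
\]
where $K$ runs over the finite sets of negative integers.

\begin{prop}\label{prop:reduction}
Let $X$ be a UMD space with property $(\alpha)$, and let $g:\Omega_n\to X$.
\begin{enumerate}[\rm(i)]
\item If $b_{jk}=D_jQ_kg$, then $\|\nabla\Delta^{-\beta}g\|_p\lesssim\|g\|_p+\mathcal N(b)$.
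\item If $b$ is any array with $D_jb_{jk}=D_jQ_kg$, then
\[
|\langle g,\Delta^{1-\beta}f\rangle|\lesssim\big(\|g\|_p+\mathcal N(b)\big)\|\nabla f\|_{p'},\qquad f:\Omega_n\to X^*.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $h_j:\Omega_n\to X^*$ be arbitrary in case (i), and let $h_j=D_jf$ in case (ii). Put $H=\sum_j\delta_jh_j$. By Lemma \ref{lem:reproduce},
\begin{equation}\label{eq:pairing}
\sum_j\langle D_j\Delta^{-\beta}g,h_j\rangle=\sum_{k\in\mathbb Z}2^{k\beta}\sum_j\langle D_jQ_kg,\Psi_kh_j\rangle .
\end{equation}
Proposition \ref{prop:clock} and Lemma \ref{lem:reproduce}, the latter for $X^*$, bound the $k$-th term by
\[
2^{k\beta}\|\nabla Q_kg\|_p\|\Psi_kH\|_{p'}\lesssim2^{k(\beta-1)}\|g\|_p\|H\|_{p'} .
\]
This is summable over $k\ge0$.

For $k<0$ we may replace $D_jQ_kg$ by $b_{jk}$ in \eqref{eq:pairing}; in case (ii) this is because $\Psi_kh_j=D_j\Psi_kh_j$. For a finite set $K$ of negative integers,
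\[
\sum_j\sum_{k\in K}2^{k\beta}\langle b_{jk},\Psi_kh_j\rangle=\E_{\delta,\eps}\Big\langle\sum_j\sum_{k\in K}\delta_j\eps_k2^{k\beta}b_{jk},\ \sum_{k\in K}\eps_k\Psi_kH\Big\rangle .
\]
By \eqref{eq:alpha} and Lemma \ref{lem:reproduce}, this is $O(\mathcal N(b)\|H\|_{p'})$. Now (i) follows from \eqref{eq:Kconvex}. In case (ii), the left-hand side of \eqref{eq:pairing} equals $\langle g,\Delta^{1-\beta}f\rangle$.
\end{proof}

\section{Necessary conditions}\label{sec:nec}

In this section $X$ is an arbitrary Banach space. We begin with a transference to the circle, of a standard kind.

\begin{prop}\label{prop:umd}
If $X$ satisfies $\Low(p,\frac12)$ or $\Upp(p,\frac12)$ for some $1<p<\infty$, then $X$ is UMD.
\end{prop}

\begin{proof}
Fix a trigonometric polynomial $\phi:\mathbb T\to X$. Put $a=n^{-1/4}$, $s(x)=a\sum_jx_j$ and $f(\omega,x)=\phi(\omega+s(x))$. The norms below include integration over $\omega\in\mathbb T$. By Taylor's formula, $D_jf=ax_j\phi'(\omega+s)+O(a^2)$. The errors lie in a fixed finite-dimensional space, so their Rademacher sum has norm $O(a^2\sqrt n)=O(1)$. Hence, with $\gamma$ a standard Gaussian variable,
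\begin{equation}\label{eq:lim1}
a\|\nabla f\|_p\longrightarrow\|\gamma\|_p\|\phi'\|_p,\qquad n\to\infty .
\end{equation}

For $m\in\mathbb Z$ let $e_m=e^{ims}=\prod_j(\cos ma+ix_j\sin ma)$. By Parseval's identity,
\[
\|(a\Delta^{1/2}-|m|)e_m\|_2^2=\E(a\sqrt B-|m|)^2\le\E|a^2B-m^2|,
\]
where $B$ is binomial with parameters $n$ and $\sin^2ma$. This tends to $0$, since the mean of $a^2B$ tends to $m^2$ and its variance to $0$. The scalar inequality of \cite{LP} gives $a\|\Delta^{1/2}e_m\|_{2p}\lesssim a\|\nabla e_m\|_{2p}\lesssim|m|$. By H\"older's inequality, $(a\Delta^{1/2}-|m|)e_m\to0$ in $L_p$ as well. Taking real and imaginary parts and summing over the frequencies of $\phi$, we get
\begin{equation}\label{eq:lim2}
a\|\Delta^{1/2}f\|_p\longrightarrow\|\mathcal H\phi'\|_p ,
\end{equation}
where $\mathcal H$ is the Hilbert transform on $\mathbb T$.

By \eqref{eq:lim1} and \eqref{eq:lim2}, either $\|\mathcal H\phi'\|_p\lesssim\|\phi'\|_p$ for all $\phi$, or the reverse inequality holds for all $\phi$. Since $\mathcal H^2=-1$ on functions of mean zero, in both cases $\mathcal H$ is bounded on $L_p(\mathbb T;X)$. By Bourgain's theorem \cite{B83}, this implies that $X$ is UMD.
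\end{proof}

The test functions in the next proof are indicators of Hamming codes.

\begin{prop}\label{prop:codes}
$\Upp(p,\beta)$ implies $\Sel(p,\beta)$.
\end{prop}

\begin{proof}
Decreasing each $t_i$ by a factor of at most $2$ changes the left-hand side of $\Sel(p,\beta)$ by a factor of at most $2$, and does not increase the right-hand side. So we may assume that $t_i=2^{-m_i}$ with integers $m_i\ge1$.

Consider the cube whose coordinates $x_{i,u}$ are indexed by $i$ and $u\in\mathbb F_2^{m_i}$. Define
\[
\lambda_i(x)=\sum_{u:\,x_{i,u}=-1}u\in\mathbb F_2^{m_i},\qquad\chi_i=\1_{\{\lambda_i=0\}}=t_i\sum_{z\in\mathbb F_2^{m_i}}\ \prod_{u:\,z\cdot u=1}x_{i,u}.
\]
The $\chi_i$ are independent and $\{0,1\}$-valued, with mean $t_i$. For $z\ne0$ the product has degree $2^{m_i-1}=(2t_i)^{-1}$. Therefore
\[
\Delta^\beta\chi_i=(2t_i)^{-\beta}(\chi_i-t_i).
\]
For every $x$ and $i$ there is $u$ with $|D_{i,u}\chi_i(x)|=\frac12$. Namely, take $u=\lambda_i(x)$ if $\lambda_i(x)\ne0$, and any $u\ne0$ otherwise.

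Let $f=\sum_i\eps_it_i^\beta\chi_iv_i$. Keeping only these coordinates in the gradient at $x$, we find
\[
\|\nabla f\|_p\ge\frac12\Big\|\sum_i\delta_it_i^\beta v_i\Big\|_p .
\]
On the other hand,
\[
\|\Delta^\beta f\|_p\le\Big\|\sum_i\eps_i(\chi_i-t_i)v_i\Big\|_p\le2\Big\|\sum_i\eps_i\chi_iv_i\Big\|_p .
\]
Apply $\Upp(p,\beta)$ for each choice of the $\eps_i$, and average.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:upper}}
We first relate the selector inequality to type and convexity.

\begin{lem}\label{lem:selector}
Let $X\ne\{0\}$, $1<r\le2$ and $1<p<\infty$.
\begin{enumerate}[\rm(a)]
\item If $X$ satisfies $\Sel(p,\frac1r)$, then $p\ge r$ and $X$ has type $r$.
\item If $p\ge2$ and $X$ has type $2$, then $X$ satisfies $\Sel(p,\frac12)$.
\item If $p\ge r$ and $X$ is an $r$-convex UMD lattice, then $X$ satisfies $\Sel(p,\frac1r)$.
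\end{enumerate}
\end{lem}

\begin{proof}
(a) A single vector gives $t^{1/r}\le Ct^{1/p}$ for all $t\in(0,1]$, so $p\ge r$. Let $y_i\neq0$ satisfy $\sum_i\|y_i\|^r=1$. Take $t_i=\|y_i\|^r$ and $v_i=y_i/\|y_i\|$. Then $\|\sum_i\eps_iy_i\|_p\le C\|\sum_i\xi_i\|_p\lesssim1$, because $\E\exp(\sum_i\xi_i)\le e^{e-1}$.

(b) Let $W_1,W_2,\dots$ be independent copies of $W=\sum_i\eps_i\xi_iv_i$. Type $2$ gives $\|M^{-1/2}\sum_{l\le M}W_l\|_2\lesssim\|W\|_2\le\|W\|_p$. As $M\to\infty$, these normalized sums converge in distribution to the Gaussian sum $\sum_i\gamma_it_i^{1/2}v_i$. The same bound holds for the limit, and Gaussian sums dominate Rademacher sums.

(c) The triangle inequality in $\ell_{2/r}$ gives the pointwise estimate
\[
\Big(\sum_it_i^{2/r}|v_i|^2\Big)^{1/2}\le\Big(\E\Big(\sum_i\xi_i|v_i|^2\Big)^{r/2}\Big)^{1/r}.
\]
Take norms in $X$, and use $r$-convexity, the inequality $p\ge r$ and \eqref{eq:KM}.
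\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The first half of (ii) is Proposition \ref{prop:codes}. Conversely, let $X$ be a UMD space with property $(\alpha)$ which satisfies $\Sel(p,\beta)$. Put $g=\Delta^\beta f$ and $b_{jk}=D_jQ_kg$. Apply $\Sel(p,\beta)$ at each point $x$ with the selectors $\xi_{jk}$. Since $2^k\le2\pi_k$ for $k<0$, estimate \eqref{eq:clock} gives
\[
\mathcal N(b)\lesssim\sup_K\Big\|\sum_j\sum_{k\in K}\eps_{jk}\xi_{jk}D_jQ_kg\Big\|_p\lesssim\|g\|_p .
\]
Proposition \ref{prop:reduction}(i) now yields $\Upp(p,\beta)$, and (ii) is proved.

Part (i) follows from (ii), Proposition \ref{prop:umd} and Lemma \ref{lem:selector}(a),(b). Part (iii) follows from (ii) and Lemma \ref{lem:selector}(c).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Proposition \ref{prop:reduction}(ii) allows us to assign the increment of $Q_kg$ along an edge to either endpoint. We choose the endpoint where $Q_kg$ is larger, as in the one-sided gradient of Talagrand \cite{Ta}. The increment is then controlled by a maximal function. For a nonnegative function $g$ with values in $\mathbb R$ or in a UMD lattice, put $\mathcal Mg=\E_\tau\sup_{t\ge0}E_t^\tau g$. By \eqref{eq:average} and \eqref{eq:doob},
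\begin{equation}\label{eq:maximal}
0\le Q_kg\le\mathcal Mg,\qquad\|\mathcal Mg\|_p\lesssim\|g\|_p .
\end{equation}

\begin{prop}\label{prop:allp}
Let $X$ be a UMD space with property $(\alpha)$ which satisfies $\Sel(s,\beta)$ for some $1<s<\infty$. Then $X^*$ satisfies $\Low(p',1-\beta)$ for every $1<p<\infty$.
\end{prop}

\begin{proof}
Let $g:\Omega_n\to X$ and $g^*=\mathcal M(\|g(\cdot)\|_X)$. Let $c_{jk}(x)$ be $2$, $1$ or $0$ according as $\|Q_kg(x)\|$ is larger than, equal to or smaller than $\|Q_kg(x^{(j)})\|$. Put $b_{jk}=c_{jk}D_jQ_kg$. Since $c_{jk}(x)+c_{jk}(x^{(j)})=2$ and $D_jQ_kg$ is odd in $x_j$, we have $D_jb_{jk}=D_jQ_kg$. Moreover,
\[
\|b_{jk}(x)\|\le2\|Q_kg(x)\|\le2g^*(x).
\]
Fix $x$, and let $k$ run over a finite set of negative integers. We use the Kahane--Khintchine inequality and $\Sel(s,\beta)$, and then \eqref{eq:HJ} and the contraction principle:
\begin{align*}
\Big\|\sum_{j,k}\eps_{jk}2^{k\beta}b_{jk}(x)\Big\|_{L_p(\PP)}&\lesssim\Big\|\sum_{j,k}\eps_{jk}\xi_{jk}b_{jk}(x)\Big\|_{L_s(\PP)}\\
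&\lesssim\Big\|\sum_{j,k}\eps_{jk}\xi_{jk}D_jQ_kg(x)\Big\|_{L_1(\PP)}+g^*(x).
\end{align*}
Take $L_p$-norms in $x$. By \eqref{eq:clock} and \eqref{eq:maximal}, $\mathcal N(b)\lesssim\|g\|_p$. It remains to apply Proposition \ref{prop:reduction}(ii) and to take the supremum over $\|g\|_p\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Z_q$ be the space of Proposition \ref{prop:counter}, so that $\Low(p,\beta)$ fails for $\beta>1/q$. Its dual is a subspace of $\ell_{q'}$. Hence $Z_q^*$ is a UMD space with property $(\alpha)$, and it inherits $\Sel(q',1/q')$ from $\ell_{q'}$, see Lemma \ref{lem:selector}(c). If $\beta\le1/q$, then $1-\beta\ge1/q'$, and the contraction principle gives $\Sel(q',1-\beta)$. By Proposition \ref{prop:allp}, $Z_q=Z_q^{**}$ satisfies $\Low(p,\beta)$ for all $1<p<\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

\begin{proof}[Proof of Theorem \ref{thm:lower}(i)]
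Necessity is Proposition \ref{prop:umd}. By reflexivity, it suffices to show that $X^*$ satisfies $\Low(p',\frac12)$ for every UMD lattice $X$ and every $1<p<\infty$. Thus we need
\begin{equation}\label{eq:lattice-goal}
|\langle g,\Delta^{1/2}f\rangle|\lesssim\|g\|_p\|\nabla f\|_{p'},\qquad g:\Omega_n\to X,\quad f:\Omega_n\to X^*.
\end{equation}
Writing $g=g_+-g_-$, we may assume that $g\ge0$. Put
\[
b_{jk}(x)=2(D_jQ_kg(x))_+=\big(Q_kg(x)-Q_kg(x^{(j)})\big)_+ .
\]
Then $D_jb_{jk}=D_jQ_kg$ and $0\le b_{jk}\le Q_kg\le\mathcal Mg$. For a finite array of real numbers $c_{jk}$, inequality \eqref{eq:HJ} gives
\[
\Big(\sum_{j,k}\pi_kc_{jk}^2\Big)^{1/2}=\Big\|\sum_{j,k}\eps_{jk}\xi_{jk}c_{jk}\Big\|_2\lesssim\E\Big(\sum_{j,k}\xi_{jk}c_{jk}^2\Big)^{1/2}+\max_{j,k}|c_{jk}| .
\]
We apply this pointwise in the lattice, with $k$ in a finite set of negative integers:
\[
\Big(\sum_{j,k}2^kb_{jk}^2\Big)^{1/2}\lesssim\E_\xi\Big(\sum_{j,k}\xi_{jk}|D_jQ_kg|^2\Big)^{1/2}+\mathcal Mg .
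\]
Take norms in $L_p(\Omega_n;X)$. Jensen's inequality, \eqref{eq:KM}, \eqref{eq:clock} and \eqref{eq:maximal} show that $\mathcal N(b)\lesssim\|g\|_p$ for $\beta=\frac12$. Proposition \ref{prop:reduction}(ii) gives \eqref{eq:lattice-goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(ii)]
Let $X$ be a UMD space of cotype $2$ with property $(\alpha)$, and let $Z$ be a quotient of $\ell_2(X)$. Then $Z^*\subset\ell_2(X^*)$ is a UMD space of type $2$ with property $(\alpha)$. By Lemma \ref{lem:selector}(b) and Proposition \ref{prop:allp}, $Z$ satisfies $\Low(p,\frac12)$.

Conversely, suppose that all quotients of $\ell_2(X)$ satisfy $\Low(p,\frac12)$. One of them is $X$, which is therefore UMD. The constants are uniformly bounded, since the $\ell_2$-sum of a sequence of such quotients is again a quotient of $\ell_2(X)$. Apply Proposition \ref{prop:quotient} with $q=2$ and let $n\to\infty$. This gives
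\[
\Big\|\Delta^{-1/2}\sum_{i=1}^dD_ih_i\Big\|_2\lesssim\Big\|\sum_{i=1}^d\delta_ih_i\Big\|_2
\]
for all $d$ and all $h_i:\Omega_d\to X$. By \eqref{eq:Kconvex}, $X^*$ satisfies $\Upp(2,\frac12)$. Theorem \ref{thm:upper}(i) shows that $X^*$ has type $2$, so $X$ has cotype $2$.
\end{proof}

Part (iii) rests on a semigroup estimate which does not require UMD. For $p\le q$ the argument is that of \cite{IVV,IV}; the new case is $p>q$.

\begin{lem}\label{lem:cotype}
Let $X$ have cotype $q<\infty$ and let $1<p<\infty$. For every $f:\Omega_n\to X$,
\[
\|\Delta e^{-t\Delta}f\|_p\lesssim\begin{cases}t^{\frac1q-1}\|\nabla f\|_p,&0<t\le1,\\ e^{-t}\|\nabla f\|_p,&t\ge1.\end{cases}
\]
\end{lem}

\begin{proof}
Let $\rho=(1-e^{-t})/2$, let $\xi_j$ be independent $\{0,1\}$-valued variables with mean $\rho$, and put $\zeta_j=1-2\xi_j$. The formula of \cite{IVV}, which is easily checked on Walsh functions, reads
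\[
D_je^{-t\Delta}h(x)=-\frac{2e^{-t}}{1-e^{-2t}}\,\E\big[(\xi_j-\rho)h(x\zeta)\big].
\]
By translation invariance and symmetrization, for all $h_j:\Omega_n\to X$,
\begin{equation}\label{eq:IVV}
\Big\|e^{-t\Delta}\sum_jD_jh_j\Big\|_p\le\frac{2e^{-t}}\rho\Big\|\sum_j\eps_j\xi_jh_j\Big\|_p .
\end{equation}
With $h_j=D_jf$, this settles the case $t\ge1$. From now on $t\le1$, so that $\rho\asymp t$.

Put $G(x)=\|\sum_j\delta_jD_jf(x)\|_{L_q(\PP)}$. Then $\|G\|_p\asymp\|\nabla f\|_p$, and
\begin{equation}\label{eq:cotype}
\sum_j\|D_jf(x)\|^q\lesssim G(x)^q,\qquad\Big\|\sum_j\eps_j\xi_jD_jf(x)\Big\|_{L_q(\PP)}\lesssim\rho^{1/q}G(x).
\end{equation}
The first inequality is the definition of cotype. For the second, distribute the indices independently and uniformly among $m=\lfloor1/\rho\rfloor$ classes, and apply the cotype inequality to the $m$ partial sums of $\sum_j\eps_jD_jf(x)$. This gives the bound $Cm^{-1/q}G(x)$ for selectors of mean $1/m\in[\rho,2\rho]$, and hence for the $\xi_j$ by contraction. If $p\le q$, the lemma follows from \eqref{eq:IVV} and \eqref{eq:cotype}.

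Let $p>q$. Write $D_jf=h_j+h_j'$, where $h_j(x)=D_jf(x)$ if
\[
\|D_jf(x)\|\le\rho^{1/q}\max\{G(x),G(x^{(j)})\},
\]
and $h_j(x)=0$ otherwise. This condition is invariant under $x\mapsto x^{(j)}$. Hence $D_jh_j=h_j$, and $\Delta f=\sum_jD_jh_j+\sum_jh_j'$. At points where $G>0$,
\[
\sum_j\|h_j'\|\le(\rho^{1/q}G)^{1-q}\sum_j\|D_jf\|^q\lesssim\rho^{\frac1q-1}G ,
\]
and all $h_j'$ vanish where $G=0$. Thus $e^{-t\Delta}\sum_jh_j'$ obeys the required bound.

For the other part, the change of variable $x\mapsto x^{(j)}$ gives
\[
\rho\sum_j\|h_j\|_p^p\le2\rho^{p/q}\,\E\Big[G^{p-q}\sum_j\|D_jf\|^q\Big]\lesssim\rho^{p/q}\|G\|_p^p .
\]
Apply \eqref{eq:HJ} at each $x$, and bound the $p$-th power of the maximum by the sum of $p$-th powers. Together with \eqref{eq:cotype} and the contraction principle, this yields
\[
\Big\|\sum_j\eps_j\xi_jh_j\Big\|_p^p\lesssim\rho^{p/q}\|G\|_p^p+\rho\sum_j\|h_j\|_p^p\lesssim\rho^{p/q}\|G\|_p^p .
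\]
We conclude by \eqref{eq:IVV}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(iii)]
Insert Lemma \ref{lem:cotype} into the formula
\[
\Delta^\beta f=\frac1{\Gamma(1-\beta)}\int_0^\infty t^{-\beta}\Delta e^{-t\Delta}f\,dt .
\]
The resulting integral converges when $\beta<1/q$.
\end{proof}

\section{An application to the heat semigroup}\label{sec:app}

For scalar functions, $\|f-e^{-t\Delta}f\|_p\lesssim\sqrt t\,\|\nabla f\|_p$, see \cite{BL}. Our results determine the correct rate for spaces of a given cotype.

\begin{prop}
Let $1<p<\infty$ and $2<q<\infty$. If $X$ has cotype $q$, then
\[
\|f-e^{-t\Delta}f\|_p\lesssim\min\{t,1\}^{1/q}\,\|\nabla f\|_p,\qquad t>0,\quad f:\Omega_n\to X.
\]
For the UMD space $X=Z_q$, which has cotype $q$, the exponent $1/q$ cannot be increased.
\end{prop}

\begin{proof}
Integrate Lemma \ref{lem:cotype} over $(0,t)$. The space $Z_q$ has cotype $q$ because its dual, a subspace of $\ell_{q'}$, has type $q'$. Suppose that the estimate holds in $Z_q$ with an exponent $\kappa>1/q$, and choose $\beta$ with $1/q<\beta<\min\{\kappa,1\}$. The formula
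\[
\Delta^\beta f=\frac\beta{\Gamma(1-\beta)}\int_0^\infty(f-e^{-t\Delta}f)\,\frac{dt}{t^{1+\beta}}
\]
then gives $\Low(p,\beta)$ for $Z_q$, contrary to Theorem \ref{thm:main}.
\end{proof}

\end{document}
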